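\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\CH}{C(H,\alpha)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{A short proof of the ring and module formulae for the $K$-theory of a shift of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $K$-theory of the mapping cylinder of the homoclinic $C^{\ast}$-algebra of a mixing shift of finite type is a graded ring, and Krieger's dimension groups are modules over it. Killough and Putnam showed that all of these products are given by matrix multiplication. We give a short proof of their formulae. The cylinder has a dense union of subalgebras on each of which the asymptotic morphism defining the product becomes, after a finite time, a $\ast$-homomorphism given by concatenation of paths. The even products are read off at a single point of the cylinder, and the remaining ones follow from a one-line homotopy.
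\end{abstract}

\section{Introduction and Summary of Results}

This section states the formulae and outlines the argument. The definitions are recalled in sections 2 and 3.

Ruelle \cite{ruelle88} attached homoclinic, stable and unstable $C^{\ast}$-algebras $H$, $S$ and $U$ to a Smale space. For shifts of finite type these are AF-algebras which go back to Krieger \cite{krieger80}. Putnam \cite{putnam96} showed that the automorphism $\alpha$ of $H$ induced by the dynamics is asymptotically abelian. He used this to put a $\Z_2$-graded ring structure on the $K$-theory of the mapping cylinder $\CH$, for which $K_{\ast}(S)$ is a right module and $K_{\ast}(U)$ is a left module. These structures were computed for shifts of finite type in Killough's thesis \cite{killough09} and by Killough and Putnam \cite{KP}.

Fix a mixing shift of finite type with $K \times K$ adjacency matrix $A$. Put
$$
C(A) = \{ X \in M_K(\Z) \mid AX = XA \}, \qquad B(A) = \{ AX - XA \mid X \in M_K(\Z) \}.
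$$
The groups in question are the following stationary inductive limits, as we verify in section \ref{Kgroups}:
\begin{align*}
K_0(\CH) &= \varinjlim \, (C(A),\ X \mapsto AXA), \\
K_1(\CH) &= \varinjlim \, (M_K(\Z)/B(A),\ X \mapsto AXA), \\
K_0(S) &= \varinjlim \, (\Z^K,\ v \mapsto vA) \quad \text{(row vectors)}, \\
K_0(U) &= \varinjlim \, (\Z^K,\ w \mapsto Aw) \quad \text{(column vectors)}.
\end{align*}
In each limit, $[x,N]$ denotes the image of the element $x$ of the $N$th group, $N \geq 0$. We prove the following four statements, which are Theorems 1.1, 1.2, 1.3 and 1.5 of \cite{KP}.

\begin{theo}\label{even}
For all $X, Y \in C(A)$ and $N, M \geq 0$,
$$
[X,N] \ast [Y,M] = [XY, N+M] \quad \text{in } K_0(\CH).
$$
\end{theo}

\begin{theo}\label{mixed}
For all $X \in C(A)$, $Y \in M_K(\Z)$ and $N, M \geq 0$, the following hold in $K_1(\CH)$:
\begin{align*}
[X,N] \ast [Y + B(A), M] &= [XY + B(A), N+M], \\
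[Y + B(A), M] \ast [X,N] &= [YX + B(A), N+M].
\end{align*}
\end{theo}

\begin{theo}\label{odd}
The product $K_1(\CH) \times K_1(\CH) \to K_0(\CH)$ vanishes identically.
\end{theo}

\begin{theo}\label{module}
For all $[v,N] \in K_0(S)$, $[w,N] \in K_0(U)$ and $[X,M] \in K_0(\CH)$,
$$
[v,N] \ast [X,M] = [vX, N+2M], \qquad [X,M] \ast [w,N] = [Xw, N+2M].
$$
\end{theo}

Since $K_1(S) = K_1(U) = 0$, the last theorem describes the modules completely.

The long part of the proof in \cite{KP} is Theorem \ref{mixed}. There, an odd class is converted into a projection over the suspension of $\CH$ by means of rotation matrices, and this projection is multiplied out over a sequence of eight lemmas (between 3.10 and 3.19 in the arXiv version). The computations for Theorem \ref{module} are left to the reader.

We work with homomorphisms instead of representatives of classes. Let $C_N$ consist of the elements of $\CH$ whose values on the \emph{whole} interval $[0,1]$ involve only the coordinates of the shift between $-N$ and $N$. From time $N$ onwards, the asymptotic product is a $\ast$-homomorphism on $C_N \otimes C_N$. At time exactly $N$ it is the pointwise map
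$$
f \otimes g \mapsto \big( s \mapsto m(f(s) \otimes g(s)) \big), \qquad 0 \leq s \leq 1,
$$
where $m$ concatenates paths and induces matrix multiplication on $K_0$. Setting $s=0$ proves Theorem \ref{even}. If $f$ vanishes at the endpoints, we may replace $g(s)$ by $g(\lambda s)$ and let $\lambda$ go from $1$ to $0$. This homotopy proves Theorems \ref{mixed} and \ref{odd} together.

Several ingredients are taken from earlier work. The description of the groups is from \cite{krieger80, putnam96, KP}. The exact commutation of widely separated matrix units, and the count of ranks in their product, appear in \cite[Lemmas 3.4 and 3.8, Proposition 3.5]{KP}; our Lemma \ref{concat} is a form of these. The principle that a mixed product can be computed in $H$ is the conclusion of the calculation in \cite{KP} (Remark 3.20 there). The algebras $C_N$ are one-dimensional noncommutative CW complexes in the sense of \cite{ELP}, and the homotopy is modelled on the usual argument for products on a suspension in topology. What we add is the restriction to $C_N$, which makes that argument available here. In a different setting, Aaserud and Evans \cite{AE} also use a $\ast$-homomorphism on a tensor square to identify a product on the $K_0$-group of an AF-algebra with the product in a localized ring.

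Section 2 recalls the definition of the products and the standard $K$-theory that we need. Section 3 computes the groups and proves the four theorems.

\section{Smale spaces}

\subsection{Dynamics and $C^{\ast}$-algebras}

Let $\varphi$ be the homeomorphism of a mixing Smale space, and let $P$ be a finite non-empty invariant set. Two points $x, y$ are stably equivalent if $d(\varphi^n(x), \varphi^n(y)) \to 0$ as $n \to +\infty$. They are unstably equivalent if this holds as $n \to -\infty$, and homoclinic if both hold. The algebra $H$ is the $C^{\ast}$-algebra of the homoclinic relation. The algebra $S$ is that of stable equivalence on the set of points unstably equivalent to a point of $P$, and $U$ is defined with the two relations exchanged. Convolution makes $H$ act by multipliers on $S$ and $U$. See \cite{putnam96, putnamspielberg}; a concrete description in our case is given in section \ref{algebras}.

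The automorphism $\alpha$ of $H$ is given by $\alpha(h)(x,y) = h(\varphi^{-1}(x), \varphi^{-1}(y))$. Its mapping cylinder is
$$
\CH = \{ f : \R \to H \text{ continuous} \mid f(s+1) = \alpha(f(s)) \text{ for all } s \},
$$
with the flow $\alpha_t(f)(s) = f(s+t)$. An element of $\CH$ is determined by its restriction to $[0,1]$. Writing $J = C_0(0,1)$ and $\ev(f) = f(0)$, we have an extension
$$
0 \longrightarrow J \otimes H \stackrel{\iota}{\longrightarrow} \CH \stackrel{\ev}{\longrightarrow} H \longrightarrow 0.
$$
All of our algebras are nuclear, so there is no ambiguity in the tensor products.

\subsection{$K$-Theory}

We use continuity and homotopy invariance of $K$-theory, and two further standard facts \cite{blackadar, higsonroe}. Let $\beta : K_0(D) \to K_1(J \otimes D)$ be the Bott isomorphism, which is natural in the algebra $D$.

First, if $K_1(H) = 0$, the six-term sequence of the extension above is the exact sequence (\cite[Section 10.4]{blackadar})
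\begin{equation}\label{six}
0 \to K_0(\CH) \xrightarrow{\ev_{\ast}} K_0(H) \xrightarrow{\id - \alpha_{\ast}} K_0(H) \xrightarrow{\iota_{\ast}\beta} K_1(\CH) \to 0.
\end{equation}

Secondly, there is a natural bilinear external product $K_i(D) \times K_j(E) \to K_{i+j}(D \otimes E)$, written $x \times y$. Multiplication by the class of a projection $q$, on the right or on the left, is the map induced by $d \mapsto d \otimes q$ or $d \mapsto q \otimes d$. By naturality of $\beta$ it follows that, for even classes $x$ and $y$ of unital algebras,
\begin{equation}\label{bott}
\beta(x) \times y = \beta(x \times y) = x \times \beta(y),
\end{equation}
where $D \otimes J \otimes E$ is identified with $J \otimes D \otimes E$.

We now recall the products from \cite{putnam96, KP}. For $f, g \in \CH$, $c \in S$ and $d \in U$, the formulae
\begin{equation}\label{asym}
f \otimes g \mapsto \alpha_t(f)\alpha_{-t}(g), \qquad c \otimes f \mapsto c f(-t), \qquad f \otimes d \mapsto f(t) d
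\end{equation}
determine, as $t \to +\infty$, asymptotic morphisms in the sense of \cite{conneshigson}:
$$
\CH \otimes \CH \to \CH, \qquad S \otimes \CH \to S, \qquad \CH \otimes U \to U.
$$
If $\rho$ is any one of them, the corresponding product is $a \ast b = \rho_{\ast}(a \times b)$. The next lemma is the only place where we handle asymptotic morphisms.

\begin{lemma}\label{finite}
Let $\rho : D \otimes E \to Q$ be one of these asymptotic morphisms, and let $D' \subset D$ and $E' \subset E$ be $C^{\ast}$-subalgebras. Suppose that, for every $t \geq T$, the formula for $\rho$ in \eqref{asym} defines a $\ast$-homomorphism $\rho'_t : D' \otimes E' \to Q$. If $a$ and $b$ are the images of $a' \in K_{\ast}(D')$ and $b' \in K_{\ast}(E')$, then
$$
a \ast b = (\rho'_T)_{\ast}(a' \times b').
$$
\end{lemma}

\paragraph{Proof:}
Elements of $\CH$ are uniformly continuous, so $(\rho'_t)_{t \geq T}$ is a point-norm continuous path of $\ast$-homomorphisms. As an asymptotic morphism it therefore induces the map $(\rho'_T)_{\ast}$. This path and the restriction of $\rho$ define the same $\ast$-homomorphism from $D' \otimes E'$ to $C_b([T,\infty),Q)/C_0([T,\infty),Q)$, since they agree on elementary tensors. Hence they induce the same map on $K$-theory. Finally, $a \times b$ is the image of $a' \times b'$.
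\qed

\section{Shifts of finite type}

\subsection{Dynamics}

Let $G$ be the directed graph with vertices $1, \ldots, K$ and with $A_{ij}$ edges from $i$ to $j$. Our Smale space is the set of bi-infinite paths $(x_n)_{n \in \Z}$ in $G$, with the left shift. It is mixing, which means that all sufficiently high powers of $A$ are strictly positive.

We picture the edge $x_n$ as lying over $[n-1,n]$. For integers $k < l$, a \emph{path over} $[k,l]$ is a sequence $(\xi_n)_{k < n \leq l}$ of consecutive edges. We also allow one of $k, l$ to be infinite, in which case the path must eventually agree, in that direction, with a point of $P$. The \emph{type} of a path records the vertices at its finite endpoints. It is a pair $(i,j)$ for a finite interval and a single vertex for a half-line.

\subsection{$C^{\ast}$-Algebras}\label{algebras}

Let $\xi$ and $\eta$ be paths of the same type over $[k,l]$. Denote by $e(\xi,\eta)$ the characteristic function of the set of pairs $(x,y)$ such that $x$ and $y$ restrict to $\xi$ and $\eta$ over $[k,l]$ and are equal elsewhere. Let $F[k,l]$ be the closed span of these functions. It lies in $H$ if the interval is finite, in $S$ if $k = -\infty$, and in $U$ if $l = \infty$. These sets of pairs form bases of compact open sets for the three groupoids, so the unions of the algebras
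$$
H_N = F[-N,N], \qquad F[-\infty,N], \qquad F[-N,\infty]
$$
are dense in $H$, $S$ and $U$, respectively. The automorphism $\alpha$ moves each finite interval one step to the left, and preserves types:
$$
\alpha(F[k,l]) = F[k-1,l-1].
$$

The $e(\xi,\eta)$ of each type form a system of matrix units. Thus $F[k,l]$ is a direct sum of matrix algebras or algebras of compact operators, with one summand for each type that occurs. Its $K_1$-group is zero, and its $K_0$-group has a basis given by the classes of the $e(\xi,\xi)$, one for each type. We identify the basis element of type $(i,j)$ with the elementary matrix $E_{ij}$. For a half-line, we identify that of type $i$ with the $i$th standard row vector if $k=-\infty$, and with the $i$th standard column vector if $l=\infty$. By mixing, every type occurs over half-lines and over all long enough finite intervals. So $K_0(F[k,l])$ is $\Z^K$ for a half-line, and for a finite interval it is a subgroup of $M_K(\Z)$ which is the whole group once $l-k$ is large.

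\begin{lemma}\label{concat}
Let $k < l < n$, with at most one of $k, n$ infinite. Then $F[k,l]$ and $F[l,n]$ commute, and multiplication is a $\ast$-homomorphism
$$
F[k,l] \otimes F[l,n] \to F[k,n].
$$
On $K_0$ it sends $X \times Y$ to the matrix product $XY$.
\end{lemma}

\paragraph{Proof:}
Take $\xi, \eta$ over $[k,l]$ and $\xi', \eta'$ over $[l,n]$. By the definition of convolution, the product of $e(\xi,\eta)$ and $e(\xi',\eta')$, in either order, is $e(\xi\xi',\eta\eta')$ if $\xi$ ends at the vertex where $\xi'$ begins, and is zero otherwise. This proves the first statement. Applied to $e(\xi,\xi)$ and $e(\xi',\xi')$, it gives the rule $E_{ij}E_{i'j'} = \delta_{ji'}E_{ij'}$, or the same rule with one factor a standard row or column vector. The second statement follows by bilinearity.
\qed

\medskip

For a finite interval $[l,n]$, the sum of all $e(\xi,\xi)$ over $[l,n]$ is the unit of $H$, and its class in $K_0(F[l,n])$ is $A^{n-l}$. Multiplying by this unit in Lemma \ref{concat}, we see that extending an interval by $r$ steps to the right gives an inclusion of algebras which induces $X \mapsto XA^r$. Extending to the left induces $X \mapsto A^rX$. The lemma also shows now that the algebras of two non-overlapping intervals, at least one of them finite, commute.

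\subsection{$K$-Theory}\label{Kgroups}

By continuity, $H$, $S$ and $U$ have trivial $K_1$, the groups $K_0(S)$ and $K_0(U)$ are as stated in the introduction, and
$$
K_0(H) = \varinjlim \, (M_K(\Z),\ X \mapsto AXA).
$$
Here $[v,N]$ comes from $F[-\infty,N]$, $[w,N]$ comes from $F[-N,\infty]$ and, for large $N$, $[X,N]$ comes from $H_N$. As $\alpha(H_N) = F[-N-1,N-1]$, we have $\alpha_{\ast}[X,N] = [XA^2,N+1]$.

\begin{prop}\label{groups}
The map $\ev_{\ast}$ identifies $K_0(\CH)$ with $\varinjlim C(A) \subset K_0(H)$. The map $\iota_{\ast}\beta$ identifies $\varinjlim M_K(\Z)/B(A)$ with $K_1(\CH)$.
\end{prop}

\paragraph{Proof:}
Define commuting endomorphisms of $K_0(H)$ by $\delta[X,N] = [AX-XA,N]$ and $\theta[X,N] = [XA,N+1]$. Then $\id - \alpha_{\ast} = \theta\delta$, and $\theta$ has inverse $[X,N] \mapsto [AX,N]$. So $\id - \alpha_{\ast}$ has the same kernel and image as $\delta$. Inductive limits are exact, so the kernel of $\delta$ is $\varinjlim C(A)$ and its cokernel is $\varinjlim M_K(\Z)/B(A)$. Now apply \eqref{six}.
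\qed

\medskip

Multiplication by $C(A)$ on either side preserves $B(A)$. Hence
$$
\Lambda = C(A) \oplus M_K(\Z)/B(A)
$$
is a graded ring under matrix multiplication, if the product of two odd elements is defined to be zero. The element $A$ is central in $\Lambda$, and the connecting maps are multiplication by $A^2$. So $K_{\ast}(\CH)$ is the localization $\Lambda[A^{-1}]$ as a group, with $[X,N] = XA^{-2N}$. Theorems \ref{even}--\ref{odd} say that it is this localization as a ring. In particular, the right-hand sides of their formulae do not depend on the choice of representatives.

\subsection{The Product on $K_{\ast}(\CH)$}

Define an increasing sequence of $C^{\ast}$-subalgebras by
$$
C_N = \{ f \in \CH \mid f(s) \in H_N \text{ for all } 0 \leq s \leq 1 \}.
$$
We keep the names $\ev : C_N \to H_N$ and $\iota : J \otimes H_N \to C_N$ for the restricted maps. For $f \in C_N$ and any real $s$,
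\begin{equation}\label{window}
f(s) \in \alpha^{\lfloor s \rfloor}(H_N) = F[-N - \lfloor s \rfloor,\ N - \lfloor s \rfloor].
\end{equation}

\begin{lemma}\label{lift}
For all large $N$, a given homogeneous class $a \in K_{\ast}(\CH)$ is the image of a class $a' \in K_{\ast}(C_N)$ of the following form.
\begin{enumerate}
\item If $a$ is even, then $a = [X,N]$, where $X \in C(A)$ and $\ev_{\ast}(a') = X$ in $K_0(H_N)$.
\item If $a$ is odd, then $a = [X + B(A),N]$, where $X \in K_0(H_N)$ and $a' = \iota_{\ast}\beta(X)$.
\end{enumerate}
\end{lemma}

\paragraph{Proof:}
The odd case is immediate from Proposition \ref{groups}. For the even case, note that $\bigcup_N C_N$ is dense. Indeed, given $f$, take a fine partition $0 = s_0 < \cdots < s_r = 1$, approximate $f(s_0), \ldots, f(s_{r-1})$ by $h_0, \ldots, h_{r-1} \in \bigcup_N H_N$, put $h_r = \alpha(h_0)$, and interpolate linearly. So for large $N$ the class $a$ comes from some $a' \in K_0(C_N)$, and also $a = [X,N]$ with $X \in C(A)$. The classes $\ev_{\ast}(a')$ and $X$ have the same image in $K_0(H)$, so they become equal after increasing $N$.
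\qed

\paragraph{Proof of Theorems \ref{even}, \ref{mixed} and \ref{odd}:}
Let $a$ and $b$ be homogeneous classes. Choose lifts $a'$ and $b'$ as in Lemma \ref{lift}, with a common $N$ and with matrices $X$ and $Y$, respectively. Since the asserted formulae are independent of representatives, it is enough to check them for these.

Let $f, g \in C_N$ and $t \geq N$. Then $\lfloor s+t \rfloor - \lfloor s-t \rfloor \geq 2N$ for every $s$, so by \eqref{window} the elements $f(s+t)$ and $g(s-t)$ belong to non-overlapping intervals and commute. Thus $f \otimes g \mapsto \alpha_t(f)\alpha_{-t}(g)$ is a $\ast$-homomorphism on $C_N \otimes C_N$ for every $t \geq N$. Call it $\mu$ when $t = N$. By Lemma \ref{finite},
$$
a \ast b = \mu_{\ast}(a' \times b').
$$
We have $\alpha^N(H_N) = F[-2N,0]$ and $\alpha^{-N}(H_N) = F[0,2N]$. By Lemma \ref{concat},
$$
m : H_N \otimes H_N \to H_{2N}, \qquad m(x \otimes y) = \alpha^N(x)\,\alpha^{-N}(y),
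$$
is a $\ast$-homomorphism with $m_{\ast}(X \times Y) = XY$, and
$$
\mu(f \otimes g)(s) = m(f(s) \otimes g(s)), \qquad 0 \leq s \leq 1.
$$

Suppose first that $a$ and $b$ are even. Taking $s=0$ gives $\ev \circ \mu = m \circ (\ev \otimes \ev)$. Hence $\ev_{\ast}(a \ast b) = [XY,2N]$, which is Theorem \ref{even}.

Suppose next that $a$ is odd, so that $a' = \iota_{\ast}\beta(X)$. For $0 \leq \lambda \leq 1$, put
$$
\Phi_{\lambda}(h \otimes g)(s) = m(h(s) \otimes g(\lambda s)), \qquad h \in J \otimes H_N,\ g \in C_N,\ 0 \leq s \leq 1.
$$
Because $h(0) = h(1) = 0$, this is a homotopy of $\ast$-homomorphisms from $(J \otimes H_N) \otimes C_N$ to $J \otimes H_{2N}$. Its endpoints satisfy
$$
\iota \circ \Phi_1 = \mu \circ (\iota \otimes \id), \qquad \Phi_0 = (\id_J \otimes m) \circ (\id \otimes \ev).
$$
Therefore
$$
a \ast b = \iota_{\ast}(\id_J \otimes m)_{\ast}\big( \beta(X) \times \ev_{\ast}(b') \big).
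$$
If $b$ is odd, then $\ev_{\ast}(b') \in K_1(H_N) = 0$, which proves Theorem \ref{odd}. If $b$ is even, then $\ev_{\ast}(b') = Y$, and \eqref{bott} with the naturality of $\beta$ gives
$$
a \ast b = \iota_{\ast}\beta\big( m_{\ast}(X \times Y) \big) = [XY + B(A), 2N].
$$

Finally, suppose that $a$ is even and $b$ is odd. The homotopy which sends $f \otimes h$ to $s \mapsto m(f(\lambda s) \otimes h(s))$ gives in the same way
$$
a \ast b = \iota_{\ast}(\id_J \otimes m)_{\ast}\big( X \times \beta(Y) \big) = [XY + B(A), 2N].
$$
This completes the proof of Theorem \ref{mixed}.
\qed

\paragraph{Proof of Theorem \ref{module}:}
Replacing $(X,M)$ by $(AXA,M+1) = (XA^2,M+1)$ changes neither of the right-hand sides. By Lemma \ref{lift}, we may therefore assume that $[X,M]$ comes from a class in $K_0(C_M)$ whose image under $\ev_{\ast}$ is $X \in K_0(H_M)$. Put $T = N+M$.

For $f \in C_M$ and $t \geq T$, \eqref{window} places $f(-t)$ in the algebra of an interval lying to the right of $N$. So $c \otimes f \mapsto cf(-t)$ is a $\ast$-homomorphism on $F[-\infty,N] \otimes C_M$, and Lemma \ref{finite} applies. At $t = T$ this homomorphism is $\id \otimes (\alpha^{-T} \circ \ev)$ followed by the multiplication
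$$
F[-\infty,N] \otimes F[N,N+2M] \to F[-\infty,N+2M].
$$
Lemma \ref{concat} gives $[v,N] \ast [X,M] = [vX,N+2M]$.

Likewise, for $t \geq T$ the element $f(t)$ belongs to an interval lying to the left of $-N$. So $f \otimes d \mapsto f(t)d$ is a $\ast$-homomorphism on $C_M \otimes F[-N,\infty]$. At $t = T$ it is $(\alpha^{T} \circ \ev) \otimes \id$ followed by the multiplication
$$
F[-N-2M,-N] \otimes F[-N,\infty] \to F[-N-2M,\infty].
$$
Lemmas \ref{finite} and \ref{concat} give $[X,M] \ast [w,N] = [Xw,N+2M]$.
\qed

\begin{thebibliography}{99}

\bibitem{AE} A.N. Aaserud and D.E. Evans, \emph{$K$-theory of AF-algebras from braided $C^{\ast}$-tensor categories}, arXiv:1803.03227.

\bibitem{blackadar} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, second edition, Cambridge University Press, 1998.

\bibitem{conneshigson} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 101--106.

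\bibitem{ELP} S. Eilers, T.A. Loring and G.K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. 499 (1998), 101--143.

\bibitem{higsonroe} N. Higson and J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{killough09} D.B. Killough, \emph{Ring structures on the $K$-theory of $C^{\ast}$-algebras associated to Smale spaces}, Ph.D. thesis, University of Victoria, 2009.

\bibitem{KP} D.B. Killough and I.F. Putnam, \emph{Ring and module structures on dimension groups associated with a shift of finite type}, Ergodic Theory Dynam. Systems 32 (2012), 1370--1399; arXiv:1104.1154.

\bibitem{krieger80} W. Krieger, \emph{On dimension functions and topological Markov chains}, Invent. Math. 56 (1980), 239--250.

\bibitem{putnam96} I.F. Putnam, \emph{$C^{\ast}$-algebras from Smale spaces}, Canad. J. Math. 48 (1996), 175--195.

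\bibitem{putnamspielberg} I.F. Putnam and J. Spielberg, \emph{The structure of $C^{\ast}$-algebras associated with hyperbolic dynamical systems}, J. Funct. Anal. 163 (1999), 279--299.

\bibitem{ruelle88} D. Ruelle, \emph{Noncommutative algebras for hyperbolic diffeomorphisms}, Invent. Math. 93 (1988), 1--13.

\end{thebibliography}

\end{document}
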